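\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\mps}{(X,\mathcal{B},\mu,T)}

\title[A pointwise ergodic theorem along IP sets]{A pointwise ergodic theorem along $\IP$ sets}
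\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_Nf$ be the average of $T^nf$ over the $2^N$ subset sums of $n_1,\dots,n_N$. Kra and Shalom asked whether $A_Nf$ converges almost everywhere when the generators have rational spectrum. We show that this fails for $n_j=10^j+1$, and we identify the obstruction. A maximal inequality holds uniformly over all tails of the sequence and all changes of sign if and only if
$$\sum_{j=M}^N\|n_j\theta\|\le C\Big(1+\sum_{j=M}^N\|n_j\theta\|^2\Big)\qquad\text{for all }\theta\text{ and all }M\le N,$$
and in that case $A_Nf$ converges almost everywhere for every $f\in L^p$, $p>1$ (see Theorem~\ref{main}). For a nondegenerate linear recurrence sequence, with no changes of sign, a maximal inequality holds uniformly over the tails exactly when $1$ is not a characteristic root. The main tool is a variational inequality for random walks whose step distribution changes with time (see Theorem~\ref{multiplier}).
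\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and pointwise convergence}
Birkhoff's theorem gives the almost everywhere convergence of ergodic averages over intervals. A classical problem is to decide which other averages share this property. For averages along a random walk with a fixed step distribution the answer is well understood. Given a probability measure $\nu$ on $\Z$, write $\nu(T)=\sum_n\nu(n)T^n$ and $\widehat\nu(\theta)=\sum_n\nu(n)e^{2\pi in\theta}$. Following work of Stein \cite{stein61} and Rota \cite{rota} on self-adjoint operators, Bellow, Jones and Rosenblatt \cite{BJR} proved the following.

\begin{thm}[Convolution powers]\label{bjr}
Suppose that $|1-\widehat\nu|\le K(1-|\widehat\nu|)$ for some $K$. Then $\nu(T)^Nf$ converges almost everywhere for every system $\mps$ and every $f\in L^p(\mu)$, $1<p<\infty$.
\end{thm}

The hypothesis excludes walks with a drift. For such walks, for example for $\nu=\frac12(\delta_0+\delta_1)$, convergence fails even for indicator functions (see \cite{losert}). Less is known when the step distribution depends on time. Rota's theorem covers steps of the form $\nu_j(T)^*\nu_j(T)$, and \cite{RSW} treats centered steps under conditions on their moments.

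\subsection{$\IP$ averages and sequences with rational spectrum}
Let $(n_j)_{j\ge1}$ be a sequence of integers. The $\IP$ it generates is the multiset of sums of finitely many terms with distinct indices. Averaging over the sums with indices in $[M,N]$ gives the operators
\begin{equation}\label{average}
A_{M,N}f=\frac1{2^{N-M+1}}\sum_{\varepsilon_M,\dots,\varepsilon_N\in\{0,1\}}T^{\varepsilon_Mn_M+\dots+\varepsilon_Nn_N}f=\prod_{j=M}^N\frac{1+T^{n_j}}2\,f .
\end{equation}
We write $A_N=A_{1,N}$. These are the averages of a random walk that has a drift and whose steps change with time.

Let $\|t\|$ be the distance from $t$ to $\Z$. The \emph{spectrum} of $(n_j)$ is the group of all $\theta\in\T=\R/\Z$ with $\sum_j\|n_j\theta\|^2<\infty$. This is the definition of Kra and Shalom \cite{KS}, written additively. They proved a mean ergodic theorem.

\begin{thm}[$\IP$ mean ergodic theorem]\label{mean}
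If $(n_j)$ has rational spectrum, then $A_{M,N}f$ converges in $L^2(\mu)$ as $N\to\infty$, for every $M$, every system and every $f\in L^2(\mu)$.
\end{thm}

They asked whether, for ergodic $T$ and bounded $f$, the convergence also holds almost everywhere \cite[Question 1.6]{KS}. The problem is raised again in \cite{cantor}, and by Holikov and Shalom \cite{HS}, who proved everywhere convergence for continuous functions along polynomial orbits in nilmanifolds and applied it to large intersections. For general systems, the closest earlier result is due to Brokering Pinilla, Iosevich and Krause \cite{BIK}. They proved a pointwise ergodic theorem in $L^2$ along integer Cantor sets, which includes the following.

\begin{thm}[Geometric generators]\label{bik}
If $n_j=b^{j-1}$ for an integer $b\ge2$, then $A_Nf$ converges almost everywhere for every system and every $f\in L^2(\mu)$.
\end{thm}

\subsection{Main results}
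The constant sequence $n_j=1$ is a degenerate counterexample to the question of Kra and Shalom, by the results on convolution powers quoted above. The substance of the question concerns $\IP$s that are genuine sets. We first show that the answer is negative for these too, and that Theorem~\ref{bik} is destroyed by adding $1$ to each generator.

\begin{thm}[Rational spectrum is not sufficient]\label{counter}
The sequence $n_j=10^j+1$ has spectrum $\{0\}$. For every ergodic aperiodic system $\mps$ and every $\varepsilon>0$ there is a set $B$ with $\mu(B)<\varepsilon$ such that, almost everywhere,
$$\limsup_{N\to\infty}A_N\ind B=1\qquad\text{and}\qquad\liminf_{N\to\infty}A_N\ind B\le\mu(B).$$
\end{thm}

The condition that governs pointwise convergence is of a different kind. Seen through a rotation by $\theta$, the $j$-th step of the walk has mean of order $\|n_j\theta\|$ and variance of order $\|n_j\theta\|^2$. We require that the walk cannot travel far without spreading out.

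\begin{dfn}\label{drift}
The sequence $(n_j)$ has \emph{controlled drift} if there is a constant $C$ such that
\begin{equation}\label{cd}
\sum_{j=M}^N\|n_j\theta\|\le C\Big(1+\sum_{j=M}^N\|n_j\theta\|^2\Big)\qquad\text{for all }\theta\in\T\text{ and }1\le M\le N .
\end{equation}
\end{dfn}

For a sequence of signs $\sigma=(\sigma_j)$, let $A^\sigma_{M,N}$ be the averages associated with $(\sigma_jn_j)$. They are averages over the same parallelepiped, with another vertex placed at the origin. We write $V^r$ for the $r$-variation (see Section~\ref{varsec}). The principal result of this paper is the following.

\begin{thm}[Pointwise ergodic theorem along $\IP$s]\label{main}
For a sequence of integers $(n_j)$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The sequence has controlled drift.
\item For all $1<p\le2$ and $r>2$ there is a constant $C$ such that
$$\big\|V^r(A^\sigma_{M,N}f:N\ge M-1)\big\|_p\le C\|f\|_p$$
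for every system, every $f\in L^p(\mu)$, and all $\sigma$ and $M$.
\item For some aperiodic system and some $1\le p<\infty$, the operators $f\mapsto\sup_N|A^\sigma_{M,N}f|$ are of weak type $(p,p)$, uniformly in $\sigma$ and $M$.
\end{enumerate}
When these hold, $A_{M,N}f$ converges almost everywhere as $N\to\infty$, for every $M$, every system and every $f\in L^p(\mu)$ with $p>1$.
\end{thm}

No growth condition or self-similarity is assumed, and the spectrum may be irrational. For linear recurrence sequences we obtain a sharp result without changing any signs.

\begin{thm}[Linear recurrences]\label{recurrence}
Let $\chi(x)=\sum_{i=0}^dc_ix^i\in\Z[x]$, and suppose that $\sum_{i=0}^dc_in_{j+i}=0$ for all $j\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\chi(1)\ne0$ and $r>2$, then $\|V^r(A_{M,N}f:N\ge M-1)\|_2\le C_{\chi,r}\|f\|_2$ for all $M$, all systems and all $f\in L^2(\mu)$. In particular, the averages converge almost everywhere.
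\item If $\chi$ has no root of modulus $1$, then $(n_j)$ has controlled drift.
\item Suppose that $\chi$ is the minimal polynomial of $(n_j)$, that $\chi(0)\ne0$, and that no quotient of two distinct roots is a root of unity. If $\chi(1)=0$, then in no aperiodic system, and for no $p<\infty$, are the operators $f\mapsto\sup_N|A_{M,N}f|$ of weak type $(p,p)$ uniformly in $M$.
\end{enumerate}
\end{thm}

Thus the pointwise theorem holds for all $p>1$ along the $\IP$s generated by the Fibonacci numbers and by $2^j+3^j$, and it holds in $L^2$ for $10^j+(-1)^j$. Two further classes can be settled completely.

\begin{cor}\label{classes}
Let $(n_j)$ be a nondecreasing sequence of positive integers.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that each $n_j$ is a proper divisor of $n_{j+1}$. Then $A_Nf$ converges almost everywhere for all systems and all bounded $f$ if and only if $n_{j+1}/n_j$ is bounded. In that case it does so for all $f\in L^p(\mu)$, $p>1$.
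\item Suppose that $(n_1+\dots+n_N)/n_N$ is unbounded, as it is for the primes and for the squares. Then every aperiodic system has sets $B$ of arbitrarily small measure with $\limsup_NA_N\ind B=1$ almost everywhere.
\end{enumerate}
\end{cor}

Our method also extends the $L^2$ case of Theorem~\ref{bjr} to walks whose steps change arbitrarily with time.

\begin{thm}[Convolution products]\label{products}
Let $\nu_1,\nu_2,\dots$ be probability measures on $\Z$ with $|1-\widehat\nu_j|\le K(1-|\widehat\nu_j|)$ for all $j$. Then for every $r>2$, every system and every $f\in L^2(\mu)$,
$$\big\|V^r\big(\nu_1(T)\cdots\nu_N(T)f:N\ge0\big)\big\|_2\le C_{K,r}\|f\|_2 .$$
In particular, for \emph{every} sequence of integers $(n_j)$, the averages of $T^nf$ over the $3^N$ sums $n=\sum_{j\le N}\varepsilon_jn_j$ with $\varepsilon_j\in\{-1,0,1\}$ converge almost everywhere.
\end{thm}

The difficulty in all of these results is that the scale at which a frequency $\theta$ is averaged out depends on $\theta$ in an uncontrolled way, so there is no Littlewood--Paley decomposition to work with. We use martingales instead. As in Rota's proof \cite{rota}, we write the averages as expectations of a process observed along an auxiliary random walk. In our case this process is not a martingale, but we can split it into a forward and a backward martingale. The idea of such a splitting is due to Lyons and Zheng \cite{LZ}. The auxiliary walk has heavy tails, and this is what absorbs the drift. For $p<2$ we also adapt Stein's argument for the Littlewood--Paley function \cite[Chapter II]{topics}, and use complex interpolation.

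\subsection{Open questions}
Theorem~\ref{main} characterizes the maximal inequality in a form that is stable under changes of sign. For one fixed choice of signs controlled drift is sufficient but not necessary. Indeed, $10^j+(-1)^j$ is covered by Theorem~\ref{recurrence}(a), and it violates \eqref{cd} at the points $\theta=10^{-a}$. We do not have a necessary and sufficient condition in this case.

\begin{question}
Let $\theta_j\in(-\frac12,\frac12]$ represent $n_j\theta$. Suppose that $|\sum_{j=M}^N\theta_j|\le C(1+\sum_{j=M}^N\theta_j^2)$ for all $\theta$ and $M\le N$. Are the operators $f\mapsto\sup_N|A_{M,N}f|$ bounded on $L^2$?
\end{question}

\begin{question}
Do Theorem~\ref{recurrence}(a) and Theorem~\ref{products} hold in $L^p$ for $1<p<2$?
\end{question}

We do not treat $p=1$, or the polynomial and multiple averages of \cite{KS,HS}.

\section{Preliminaries}

\subsection{Measure preserving systems and multipliers}
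A \emph{system} $\mps$ is a standard probability space with an invertible measure preserving transformation, and we write $Tf=f\circ T$. The system is \emph{aperiodic} if almost no point is periodic. For a bounded Borel function $m$ on $\T$, the spectral theorem defines an operator $m(T)$ on $L^2(\mu)$, normalized so that $e^{2\pi in\theta}$ corresponds to $T^n$. We have $\|m(T)f\|_2^2=\int|m|^2\,d\sigma_f$, where the spectral measure $\sigma_f$ has total mass $\|f\|_2^2$.

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constant may depend on the fixed parameters of the statement being proved. It never depends on the system, the function, the frequency or the number of steps.

\subsection{Infinite dimensional parallelepipeds}
Given $\theta\in\T$, let $\theta_j\in(-\frac12,\frac12]$ be the representative of $n_j\theta$, so that $|\theta_j|=\|n_j\theta\|$. The operator $\frac12(1+T^{n_j})$ has multiplier $\cos(\pi\theta_j)e^{\pi i\theta_j}$. Hence $A_N$ has multiplier
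\begin{equation}\label{mult}
\prod_{j\le N}\cos(\pi\theta_j)\cdot\exp\Big(\pi i\sum_{j\le N}\theta_j\Big).
\end{equation}
We will use the inequality
\begin{equation}\label{cos}
0\le\cos(\pi t)\le1-4t^2\qquad(|t|\le\tfrac12).
\end{equation}
Empty products are the identity, so $A_{M,M-1}f=f$.

\subsection{Variation norms and martingales}\label{varsec}
The \emph{$r$-variation} of a sequence $(a_N)$ of complex numbers is the seminorm
$$V^r(a_N)=\sup_{N_0<N_1<\dots<N_k}\Big(\sum_{i=1}^k|a_{N_i}-a_{N_{i-1}}|^r\Big)^{1/r}.$$
A sequence $(a_N)_{N\ge0}$ of finite $r$-variation converges, and $\sup_N|a_N|\le|a_0|+V^r(a_N)$. By monotone convergence, it suffices to prove variational inequalities for $N\le N_0$, with constants that do not depend on $N_0$.

We need two classical facts. Let $1<p<\infty$ and $r>2$, and let $(\cF_j)$ be a filtration. The inequalities of L\'epingle \cite{lepingle} and Burkholder \cite{burkholder} give, for every martingale $(Y_j)$,
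\begin{equation}\label{lep}
\|V^r(Y_j)\|_p\le C_{p,r}\Big\|\Big(\sum_j|Y_j-Y_{j-1}|^2\Big)^{1/2}\Big\|_p .
\end{equation}
Stein's inequality \cite[Chapter IV]{topics} states that, for arbitrary random variables $h_j$,
\begin{equation}\label{steinineq}
\Big\|\Big(\sum_j|\E(h_j\mid\cF_{j-1})|^2\Big)^{1/2}\Big\|_p\le C_p\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_p .
\end{equation}

The next lemma is the form of the Lyons--Zheng decomposition that we use.

\begin{lemma}[Forward and backward martingales]\label{fb}
Let $1<p<\infty$ and $r>2$. Let $(Z_j)_{0\le j\le N_0}$ and $(\beta_j)_{1\le j\le N_0}$ be random variables in $L^p$, adapted to an increasing sequence of $\sigma$-algebras $(\cF_j)$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\E(Z_j-Z_{j-1}\mid\cF_{j-1})=\E(\beta_j\mid\cF_{j-1})$ for all $j$;
\item for some decreasing sequence of $\sigma$-algebras $(\cG_j)$, each $\beta_j$ is $\cG_{j-1}$-measurable and satisfies $\E(\beta_j\mid\cG_j)=0$.
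\end{enumerate}
Then
$$\|V^r(Z_j)\|_p\le C_{p,r}\Big\|\Big(\sum_j|Z_j-Z_{j-1}|^2+|\beta_j|^2\Big)^{1/2}\Big\|_p .$$
\end{lemma}

\begin{proof}
Put $B_j=\sum_{i>j}\beta_i$ and $Y_j=Z_j+B_j-B_0$. Then $Y_j-Y_{j-1}=Z_j-Z_{j-1}-\beta_j$, so $(Y_j)$ is a martingale by (a). By (b), the sequence $B_{N_0},B_{N_0-1},\dots,B_0$ is also a martingale. The variation of a sequence does not change when its order is reversed. Since $V^r(Z_j)\le V^r(Y_j)+V^r(B_j)$, the claim follows from two applications of \eqref{lep}.
\end{proof}

\section{A variational inequality for inhomogeneous random walks}

In this section we prove a multiplier theorem in $L^2$. It applies to any sequence of multipliers that decays and varies at the rate of some symmetric random walk.

\begin{thm}[Multipliers subordinate to a random walk]\label{multiplier}
Let $\lambda_1,\lambda_2,\dots$ be symmetric probability measures on $\Z$. Put $\psi_j=1-\widehat\lambda_j$ and $\Psi_N=\psi_1+\dots+\psi_N$. Let $m_0,m_1,\dots$ be Borel functions on $\T$ such that, for some $K,c>0$,
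\begin{equation}\label{mikhlin}
|m_N|\le Ke^{-c\Psi_N}\quad(N\ge0),\qquad|m_N-m_{N-1}|\le K\psi_Ne^{-c\Psi_N}\quad(N\ge1).
\end{equation}
Then for every $r>2$, every system and every $f\in L^2(\mu)$,
$$\|V^r(m_N(T)f:N\ge0)\|_2\le C_{c,r}K\|f\|_2 .$$
\end{thm}

Note that $0\le\psi_j\le2$. So the second condition in \eqref{mikhlin} follows from the first, with a larger $K$, whenever $|m_N-m_{N-1}|\lesssim\psi_N|m_{N-1}|$. Also, comparison with an integral gives
\begin{equation}\label{sum}
\sum_{j\ge1}\psi_je^{-c\Psi_j}\le\int_0^\infty e^{-ct}\,dt=\frac1c .
\end{equation}

\begin{proof}
We may assume that $K=1$. Put $\kappa=\frac14\min(c,1)$ and $a_j=1-\kappa\psi_j$. Then $\frac12\le a_j\le1$ and
$$a_j\ge e^{-2\kappa\psi_j}\ge e^{-c\psi_j/2},\qquad\kappa\psi_j\le1-a_j^2\le\psi_j .$$
Define
$$u_j=\frac{m_j}{a_1\cdots a_j},\qquad v_j=\frac{a_ju_j-u_{j-1}}{1-a_j^2},$$
with $v_j=0$ where $\psi_j=0$. Since $a_ju_j-u_{j-1}=(m_j-m_{j-1})/(a_1\cdots a_{j-1})$, the identity $(1-a_j^2)v_j=a_ju_j-u_{j-1}$ holds everywhere, and \eqref{mikhlin} gives
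\begin{equation}\label{uv}
|u_j|\le e^{-c\Psi_j/2},\qquad|v_j|\le\kappa^{-1}e^{-c\Psi_j/2}.
\end{equation}

Let $x$ be a random point of $X$ with law $\mu$. Let $\eta_1,\eta_2,\dots$ be random integers, independent of each other and of $x$, where $\eta_j$ has law $(1-\kappa)\delta_0+\kappa\lambda_j$. This law has Fourier transform $a_j$. Put $x_j=T^{\eta_1+\dots+\eta_j}x$ and
$$\cF_j=\sigma(x,\eta_1,\dots,\eta_j),\qquad\cG_j=\sigma(x_j,\eta_{j+1},\eta_{j+2},\dots).$$
The $\cG_j$ decrease. As $T$ preserves $\mu$, each $x_j$ has law $\mu$ and is independent of the whole sequence $(\eta_i)$. Since $\eta_j$ is symmetric, for $h\in L^2(\mu)$ we have
\begin{equation}\label{markov}
\E(h(x_j)\mid\cF_{j-1})=(a_j(T)h)(x_{j-1}),\qquad\E(h(x_{j-1})\mid\cG_j)=(a_j(T)h)(x_j).
\end{equation}

Now set
$$Z_j=(u_j(T)f)(x_j),\qquad\beta_j=(v_j(T)f)(x_{j-1})-((a_jv_j)(T)f)(x_j).$$
The second identity in \eqref{markov} gives hypothesis (b) of Lemma~\ref{fb}. The first gives
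$$\E(\beta_j\mid\cF_{j-1})=\big(((1-a_j^2)v_j)(T)f\big)(x_{j-1})=\big((a_ju_j-u_{j-1})(T)f\big)(x_{j-1})=\E(Z_j-Z_{j-1}\mid\cF_{j-1}),$$
which is hypothesis (a). By \eqref{markov} and orthogonality,
$$\E|\beta_j|^2=\int(1-a_j^2)|v_j|^2\,d\sigma_f,\qquad\E|Z_j-\E(Z_j\mid\cF_{j-1})|^2=\int(1-a_j^2)|u_j|^2\,d\sigma_f .$$
By (a), $\E|\E(Z_j-Z_{j-1}\mid\cF_{j-1})|^2\le\E|\beta_j|^2$. Therefore \eqref{uv} and \eqref{sum} yield
$$\sum_j\E\big(|Z_j-Z_{j-1}|^2+|\beta_j|^2\big)\lesssim\int\sum_j\psi_je^{-c\Psi_j}\,d\sigma_f\lesssim\|f\|_2^2 ,$$
and Lemma~\ref{fb} shows that $\|V^r(Z_j)\|_2\lesssim\|f\|_2$.

Finally, iterating \eqref{markov} gives $\E(Z_N\mid x)=(m_N(T)f)(x)$. Since $V^r$ is a seminorm, $V^r(m_N(T)f)\le\E(V^r(Z_j)\mid x)$, and the theorem follows from Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{products}]
Let $\lambda_j(n)=\frac12(\nu_j(n)+\nu_j(-n))$, so that $\psi_j=1-\operatorname{Re}\widehat\nu_j$. We have
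$$1-|\widehat\nu_j|\le\psi_j\le|1-\widehat\nu_j|\le K(1-|\widehat\nu_j|).$$
Hence $|\widehat\nu_j|\le e^{-\psi_j/K}$ and $|1-\widehat\nu_j|\le K\psi_j$, and Theorem~\ref{multiplier} applies to $m_N=\widehat\nu_1\cdots\widehat\nu_N$. If $\nu_j=\frac13(\delta_{-n_j}+\delta_0+\delta_{n_j})$, then $\widehat\nu_j$ takes values in $[-\frac13,1]$, so the hypothesis holds with $K=2$.
\end{proof}

\section{Pointwise convergence along $\IP$ sets}

Our goal in this section is the following theorem, which needs \eqref{cd} only for initial intervals.

\begin{thm}[Variational inequality for $\IP$ averages]\label{sufficient}
Suppose that \eqref{cd} holds for $M=1$ with constant $C$. Let $1<p\le2$ and $r>2$. Then for every system and every $f\in L^p(\mu)$,
$$\|V^r(A_Nf:N\ge0)\|_p\le C'\|f\|_p,$$
where $C'$ depends only on $C$, $p$ and $r$.
\end{thm}

We place the averages in a family $A_N(z)$ with $A_N(0)=A_N$. Controlled drift gives an $L^2$ estimate for all small complex $z$. For real $z>0$ we prove an $L^q$ estimate for every $1<q\le2$, with no assumption on the generators. We then interpolate.

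\subsection{A perturbation of the averages}
For $g\in\Z$ let $S_g=\frac15\sum_{k=-2}^2T^{kg}$. Define
$$P_j=\frac{1+T^{n_j}}2,\qquad Q_j=\sum_{l=0}^\infty2^{-l-1}S_{2^ln_j},\qquad P_j(z)=(1-z)P_j+zQ_j,$$
and put $A_N(z)=P_1(z)\cdots P_N(z)$ for $z\in\C$.

We have $Q_j=\lambda_j(T)$ for a symmetric probability measure $\lambda_j$. Let $\psi_j=1-\widehat\lambda_j$ and $\Psi_N=\psi_1+\dots+\psi_N$. The tails of $\lambda_j$ are chosen so that
\begin{equation}\label{cauchy}
\psi_j(\theta)\asymp\sum_{l\ge0}2^{-l}\|2^l\theta_j\|^2\asymp|\theta_j|,
\end{equation}
with absolute constants. The first relation holds because $1-\frac15\sum_{|k|\le2}e^{2\pi ikt}\asymp\|t\|^2$. For the upper bound in the second, use $\|2^l\theta_j\|\le\min(2^l|\theta_j|,1)$. For the lower bound, keep the term with $\frac14<2^l|\theta_j|\le\frac12$.

\begin{prop}[Complex parameters]\label{complex}
Suppose that \eqref{cd} holds for $M=1$ with constant $C$. There is $\rho\in(0,1]$, depending only on $C$, such that for all $|z|\le\rho$ and $r>2$,
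$$\|V^r(A_N(z)f:N\ge0)\|_2\le C'\|f\|_2,$$
where $C'$ depends only on $C$ and $r$.
\end{prop}

\begin{proof}
Let $p_j$ be the multiplier of $P_j(z)$, and let $m_N=p_1\cdots p_N$. By \eqref{cauchy}, the multipliers of $1-P_j$ and $1-Q_j$ are both $O(\psi_j)$. Together with \eqref{cos}, this gives an absolute constant $C_1$ such that, for $|z|\le1$,
$$|1-p_j|\le C_1\psi_j,\qquad|p_j|\le1-4\theta_j^2+C_1|z|\psi_j\le\exp(-4\theta_j^2+C_1|z|\psi_j).$$
By \eqref{cd} and \eqref{cauchy} there is $c>0$, depending only on $C$, with $2c\Psi_N\le4+4\sum_{j\le N}\theta_j^2$. Take $\rho=\min(1,c/C_1)$. For $|z|\le\rho$ we obtain
$$|m_N|\le e^4e^{-c\Psi_N},\qquad|m_N-m_{N-1}|\le C_1\psi_N|m_{N-1}|,$$
and Theorem~\ref{multiplier} applies.
\end{proof}

\subsection{The perturbed averages in $L^q$}

\begin{prop}[Real parameters]\label{real}
Let $1<q\le2$, $r>2$ and $0<z_0\le1$. For every sequence of integers $(n_j)$, every $z\in[z_0,1]$, every system and every $f\in L^q(\mu)$,
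$$\|V^r(A_N(z)f:N\ge0)\|_q\le C_{q,r,z_0}\|f\|_q .$$
\end{prop}

\begin{proof}
We restrict to $N\le N_0$. By linearity and density we may assume that $f$ is bounded and nonnegative.

\smallskip
\emph{Step 1. A process that sometimes moves and sometimes averages.}
Let $x$ have law $\mu$. For $1\le j\le N_0$ take random variables $l_j,s_j,k_j$, all independent of each other and of $x$, with the following laws. The variable $l_j$ equals a symbol $*$ with probability $1-z$, and equals the integer $l\ge0$ with probability $z2^{-l-1}$. The variable $s_j$ is uniform on $\{0,1\}$, and $k_j$ is uniform on $\{-2,\dots,2\}$. When $l_j\ne*$, put $g_j=2^{l_j}n_j$. Define random operators
$$R_j=\begin{cases}P_j&\text{if }l_j=*,\\ S_{g_j}&\text{if }l_j\ne*\text{ and }s_j=0,\\ T^{k_jg_j}&\text{if }l_j\ne*\text{ and }s_j=1.\end{cases}$$
In the third case we call step $j$ a \emph{move}. Let
$$F_j=R_j\cdots R_1f,\qquad Z_j=F_j(x),$$
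and let $\cF_j$ be generated by $x$ and the variables $l_i,s_i,k_i$ with $i\le j$. The $R_j$ are independent and $\E R_j=P_j(z)$. Thus
\begin{equation}\label{expect}
\E(Z_N\mid x)=(A_N(z)f)(x),\qquad\E(Z_j-Z_{j-1}\mid\cF_{j-1})=\big((P_j(z)-1)F_{j-1}\big)(x).
\end{equation}
By the first identity, it suffices to prove that $\|V^r(Z_j)\|_q\lesssim\|f\|_q$.

\smallskip
\emph{Step 2. The backward martingale.}
For any $t$ we have $(t-1)-\frac12(t^2-1)=-\frac12(t-1)^2$. Apply this with $t=T^{2^ln_j}$, multiply by $2^{-l}$ and sum over $l$. The left side telescopes, and we get
$$T^{n_j}-1=-\sum_{l\ge0}2^{-l-1}(T^{2^ln_j}-1)^2 .$$
Moreover, $S_g-1=\frac15(T^g-1)(T^g+2-2T^{-g}-T^{-2g})$. Combining these two identities,
\begin{equation}\label{divergence}
P_j(z)-1=\sum_{l\ge0}\frac{z2^{-l-1}}{10}\sum_{k=-2}^2b_k\,T^{k2^ln_j}(T^{2^ln_j}-1),
\end{equation}
where
$$b_{-2}=-2,\qquad b_{-1}=-4,\qquad b_0=\frac5z-1,\qquad b_1=7-\frac5z,\qquad b_2=0 .$$
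Note that $\sum_kb_k=0$ and $|b_k|\le5/z_0$. Define
$$\beta_j=b_{k_j}\big((T^{g_j}-1)F_j\big)(x)$$
if step $j$ is a move, and $\beta_j=0$ otherwise. At a move $F_j=T^{k_jg_j}F_{j-1}$, and a move with $l_j=l$ and $k_j=k$ has probability $z2^{-l-1}/10$. So \eqref{expect} and \eqref{divergence} give hypothesis (a) of Lemma~\ref{fb}.

To check hypothesis (b), let $\mathcal H$ be the $\sigma$-algebra generated by all the variables $l_i$ and $s_i$. Let $W_j$ be the sum of $k_ig_i$ over the moves $i\le j$, and put $x_j=T^{W_j}x$. All of our operators commute, so $F_j=T^{W_j}w_j$, where $w_j$ is obtained by applying to $f$ those $R_i$, $i\le j$, that are not moves. The function $w_j$ is determined by $\mathcal H$, and at a move
$$\beta_j=b_{k_j}\big((T^{g_j}-1)w_j\big)(x_j).$$
Let $\cG_j$ be generated by $\mathcal H$, $x_j$ and $k_{j+1},\dots,k_{N_0}$. These $\sigma$-algebras decrease, and $\beta_j$ is $\cG_{j-1}$-measurable. Since $T$ preserves $\mu$, the point $x_j$ is independent of all the variables $l_i,s_i,k_i$ taken together. Hence $k_j$ is independent of $\cG_j$, and $\E(\beta_j\mid\cG_j)=0$ because $\sum_kb_k=0$.

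When $l_j\ne*$, consider the five nonnegative numbers
\begin{equation}\label{five}
F_{j-1}(T^{kg_j}x),\qquad-2\le k\le2 .
\end{equation}
Let $h_j$ be the largest of them, and let $o_j$ be the largest minus the smallest. When $l_j=*$, put $h_j=o_j=0$. Then $h_j$ and $o_j$ are determined by $\cF_{j-1}$ and $l_j$. Since $b_2=0$, we have $|\beta_j|\le5o_j/z_0$. If $l_j\ne*$, then $|Z_j-Z_{j-1}|\le o_j$. If $l_j=*$, then
$$|Z_j-Z_{j-1}|=\tfrac12|F_{j-1}(T^{n_j}x)-F_{j-1}(x)|\le z^{-1}\E(o_j\mid\cF_{j-1}),$$
because $l_j=0$ has probability $z/2$. Lemma~\ref{fb} and \eqref{steinineq} now give
\begin{equation}\label{varsquare}
\|V^r(Z_j)\|_q\lesssim\Big\|\Big(\sum_jo_j^2\Big)^{1/2}\Big\|_q .
\end{equation}

\smallskip
\emph{Step 3. Two estimates for the process.}
Suppose that five nonnegative numbers $y_k$ have maximum $h>0$ and range $o$. Their variance is at least $o^2/10$, and the function $t^q-\frac12q(q-1)h^{q-2}t^2$ is convex on $[0,h]$. Hence
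$$\frac15\sum_ky_k^q-\Big(\frac15\sum_ky_k\Big)^q\ge\frac{q(q-1)}{20}\,o^2h^{q-2}.$$
We read $o^2h^{q-2}$ as $0$ when $h=0$. Apply this to the numbers \eqref{five} and integrate over $x$. It follows that applying $S_{g_j}$ to $F_{j-1}$ lowers $\int F_{j-1}^q\,d\mu$ by at least $\frac{q(q-1)}{20}\int o_j^2h_j^{q-2}\,d\mu$. A move preserves this integral, and $P_j$ does not increase it. Since $s_j=0$ with probability $\frac12$, independently of $o_j$ and $h_j$,
$$\E Z_{j-1}^q-\E Z_j^q\ge\frac{q(q-1)}{40}\,\E\,o_j^2h_j^{q-2}.$$
Summing over $j$, we obtain
\begin{equation}\label{dissipation}
\E\sum_jo_j^2h_j^{q-2}\lesssim\|f\|_q^q .
\end{equation}

Next let $h^*=\max_jh_j$ and $Z^*=\max_jZ_j$. Fix $t>0$, and let $\tau$ be the first $j$ with $h_j>t$. The event $\{\tau=j\}$ is determined by $\cF_{j-1}$ and $l_j$. Given these, with probability at least $\frac1{10}$ step $j$ is a move to a point at which \eqref{five} is largest, and then $Z_j>t$. So $\PP(h^*>t)\le10\,\PP(Z^*>t)$, and therefore
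\begin{equation}\label{reach}
\|h^*\|_q\le10\|Z^*\|_q\le10\big(\|f\|_q+\|V^r(Z_j)\|_q\big).
\end{equation}

\smallskip
\emph{Step 4. Conclusion.}
We have $\sum_jo_j^2\le(h^*)^{2-q}\sum_jo_j^2h_j^{q-2}$. By H\"older's inequality and \eqref{dissipation},
$$\Big\|\Big(\sum_jo_j^2\Big)^{1/2}\Big\|_q\lesssim\|h^*\|_q^{1-q/2}\|f\|_q^{q/2}.$$
Put $D=\|V^r(Z_j)\|_q$, which is finite because $f$ is bounded and $j\le N_0$. By \eqref{varsquare} and \eqref{reach},
$$D\lesssim(\|f\|_q+D)^{1-q/2}\|f\|_q^{q/2}.$$
This forces $D\lesssim\|f\|_q$, as required.
\end{proof}

\subsection{Removing the perturbation}
The point $z=0$ is only an endpoint of the range covered by Proposition~\ref{real}. This suffices, because the $L^2$ estimate holds in a full neighbourhood of $0$.

\begin{proof}[Proof of Theorem~\ref{sufficient}]
The case $p=2$ is Proposition~\ref{complex} with $z=0$. Let $1<q<p<2$, and define $s\in(0,1)$ by $\frac1p=\frac s2+\frac{1-s}q$. With $\rho$ as in Proposition~\ref{complex}, put
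$$\varphi(w)=\frac\rho6\big(e^{s^2}-e^{(w-1)^2}\big).$$
Then $\varphi(1-s)=0$, and $|\varphi|\le\rho$ on the strip $0\le\operatorname{Re}w\le1$. On the line $\operatorname{Re}w=1$ the values of $\varphi$ are real and lie in $[z_0,\rho]$, where $z_0=\frac\rho6(e^{s^2}-1)>0$.

Fix $N_0$ and $f_0\in L^p(\mu)$. Choose linear functionals $\ell_x$ on $\C^{N_0+1}$, depending measurably on $x$, such that $|\ell_x(a)|\le V^r(a)$ for all $a$, with equality for $a=(A_Nf_0(x))_{0\le N\le N_0}$. Define
$$U_wf(x)=\ell_x\big((A_N(\varphi(w))f(x))_{0\le N\le N_0}\big).$$
This is a polynomial in $\varphi(w)$ whose coefficients are bounded operators, so it is a bounded analytic family on the strip. For $\operatorname{Re}w=0$ it is uniformly bounded on $L^2$, by Proposition~\ref{complex}. For $\operatorname{Re}w=1$ it is uniformly bounded on $L^q$, by Proposition~\ref{real}. By Stein's interpolation theorem \cite{stein56}, $U_{1-s}$ is bounded on $L^p$, with norm at most the larger of these two bounds. They do not depend on $N_0$ or $f_0$. Since $|U_{1-s}f_0|=V^r(A_Nf_0:0\le N\le N_0)$, the theorem follows.
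\end{proof}

\begin{remark}
Sections 3 and 4 use only that the acting group is abelian. So Theorems~\ref{multiplier} and~\ref{sufficient} hold, with the same proofs and constants, for actions of any countable abelian group, with $\T$ replaced by the dual group.
\end{remark}

\section{Divergence along $\IP$ sets}

\subsection{Transference from rotations}
We find bad sets for rotations and copy them into an arbitrary aperiodic system. The two lemmas that do this are standard (compare \cite{dJR}), and we include the short proofs.

\begin{lemma}\label{transfer}
Let $\alpha\in\T^k$, let $E\subseteq\T^k$ be a Borel set of measure $|E|$, and let $\mathcal N$ be a finite family of finitely supported probability measures on $\Z$. Suppose that
$$\max_{\nu\in\mathcal N}\sum_n\nu(n)\ind E(y+n\alpha)\ge\gamma\qquad\text{for all }y\in\T^k .$$
Then for every aperiodic system and every $\delta>0$ there is a set $B$ with $\mu(B)\le|E|$ such that $\max_{\nu\in\mathcal N}\nu(T)\ind B\ge\gamma$ outside a set of measure $\delta$.
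\end{lemma}

\begin{proof}
Let all the measures be supported in $[-L,L]$. Take $H>4L/\delta$ and a Rokhlin tower $F,TF,\dots,T^{H-1}F$ of measure more than $1-\delta/2$. By averaging, there is $y\in\T^k$ such that $y+h\alpha\in E$ for at most $H|E|$ values of $h\in[0,H)$. Let $B$ be the union of the corresponding levels $T^hF$. If $x\in T^hF$ with $L\le h<H-L$, then $\ind B(T^nx)=\ind E(y+h\alpha+n\alpha)$ for all $|n|\le L$. So the conclusion holds on all of these levels.
\end{proof}

\begin{lemma}\label{bc}
Suppose that for every $k\ge1$ there is a set $B_k$ with $\mu(B_k)\le2^{-k}$ such that $\sup_{N\ge k}A_N\ind{B_k}\ge1-2^{-k}$ outside a set of measure $2^{-k}$. Then there are sets $B$ of arbitrarily small measure with $\limsup_NA_N\ind B=1$ almost everywhere.
\end{lemma}

\begin{proof}
Take $B=\bigcup_{k\ge k_0}B_k$ with $k_0$ large, and apply the Borel--Cantelli lemma.
\end{proof}

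\subsection{Large drift and small variance}

\begin{prop}\label{sweep}
Let $0<\eta<1$ and $\theta\in\T$. Suppose that $n_j\theta\equiv t_j\pmod1$ for $M\le j\le M'$, where
$$t_j\ge0,\qquad\sum_{j=M}^{M'}t_j\ge4,\qquad\sum_{j=M}^{M'}t_j^2\le\eta .$$
Then for every aperiodic system and every $\delta>0$ there is a set $B$ with $\mu(B)\le2\eta^{1/4}$ such that
$$\max_{M+\eta^{-1/2}\le N\le M'}A_{M,N}\ind B\ge1-\eta^{1/2}$$
outside a set of measure $\delta$.
\end{prop}

\begin{proof}
Given $y\in\T$, choose $s\in[1,2)$ with $s\equiv-y\pmod1$. Let $N$ be the first index for which $D=\frac12\sum_{j=M}^Nt_j$ is at least $s$. Each $t_j$ is at most $\eta^{1/2}$. Hence $\|y+D\|\le\frac12\eta^{1/2}$ and $N-M+1\ge2\eta^{-1/2}$.

Let $\varepsilon_j$ be independent and uniform in $\{0,1\}$. The sum $\sum_{j=M}^N\varepsilon_jt_j$ has mean $D$ and variance at most $\eta/4$. By Chebyshev's inequality, it is within $\frac12\eta^{1/4}$ of $D$ with probability at least $1-\eta^{1/2}$. When this happens, $\|y+\theta\sum_{j=M}^N\varepsilon_jn_j\|\le\eta^{1/4}$. Now apply Lemma~\ref{transfer} with $E=\{t\in\T:\|t\|\le\eta^{1/4}\}$.
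\end{proof}

\subsection{The sequence $10^j+1$}
Here Proposition~\ref{sweep} is not enough, since for the fixed starting point $M=1$ a single frequency does not give small variance. We use many frequencies at once.

\begin{proof}[Proof of Theorem~\ref{counter}]
Suppose that $\|n_j\theta\|\to0$. Since $10n_j-n_{j+1}=9$, we get $9\theta=0$. Since $n_j\equiv2\pmod9$, we then get $2\theta=0$, so $\theta=0$. Thus the spectrum is $\{0\}$. By \eqref{mult}, \eqref{cos} and the spectral theorem, $A_N\ind B\to\mu(B)$ in $L^2(\mu)$ for every set $B$ in an ergodic system. Passing to a subsequence shows that $\liminf_NA_N\ind B\le\mu(B)$ almost everywhere. It remains to verify the hypothesis of Lemma~\ref{bc}.

Fix $k\ge1$. Put $a_i=3k+2i$ for $1\le i\le k$, and $\alpha=(10^{-a_1},\dots,10^{-a_k})\in\T^k$. Let $y\in\T^k$. Choose an integer $R_0\in[10^{5k},2\cdot10^{5k})$ such that, for each $i$, the decimal digits of $R_0$ in the places $10^{a_i-1}$ and $10^{a_i-2}$ are the first two digits of the fractional part of $-y_i$. This is possible because these $2k$ places are distinct and lie below $10^{5k}$. Then
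$$\|y_i+R_010^{-a_i}\|\le\tfrac1{100}\qquad(1\le i\le k).$$
Take $N=2R_0$. Let $n=\sum_{j\le N}\varepsilon_jn_j$ and $R=\sum_{j\le N}\varepsilon_j$, with $\varepsilon_j$ independent and uniform in $\{0,1\}$. Then
$$n10^{-a_i}\equiv\sum_{j<a_i}\varepsilon_j10^{j-a_i}+R10^{-a_i}\pmod1,$$
and the first sum on the right lies in $[0,\frac19]$. The variable $R$ has mean $R_0$ and variance at most $10^{5k}$. So $|R-R_0|\le10^{3k}$ with probability at least $1-10^{-k}$, and in that case $|R-R_0|10^{-a_i}\le\frac1{100}$ for all $i$. Consequently, with probability at least $1-10^{-k}$,
$$y+n\alpha\in E=\big[-\tfrac1{50},\tfrac19+\tfrac1{50}\big]^k\subseteq\T^k .$$
We have $|E|\le6^{-k}$, and $k\le N<4\cdot10^{5k}$ for every $y$. Lemma~\ref{transfer} with $\delta=2^{-k}$ provides the set $B_k$.
\end{proof}

\section{Applications}

\subsection{The criterion}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
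(i)$\Rightarrow$(ii): Condition \eqref{cd} is preserved, with the same constant, when we change signs or delete initial terms. So (ii) follows from Theorem~\ref{sufficient}. Almost everywhere convergence follows for $1<p\le2$, and hence for all $p>1$, since $\mu$ is finite.

(ii)$\Rightarrow$(iii): The maximal function is at most $|f|+V^r(A^\sigma_{M,N}f:N\ge M-1)$.

(iii)$\Rightarrow$(i): We first claim that there is $\eta>0$ with the following property: for all $\theta$ and all intervals $I$ of indices,
\begin{equation}\label{local}
\sum_{j\in I}\|n_j\theta\|^2\le\eta\quad\Longrightarrow\quad\sum_{j\in I}\|n_j\theta\|<4 .
\end{equation}
Suppose that \eqref{local} fails for some $\eta<\frac14$, some $\theta$ and some $I=[M,M']$. Choose signs with $\sigma_jn_j\theta\equiv\|n_j\theta\|\pmod1$. Proposition~\ref{sweep}, applied to $(\sigma_jn_j)$, gives a set $B$ with $\mu(B)\le2\eta^{1/4}$ and $\mu\{\sup_NA^\sigma_{M,N}\ind B>\frac12\}\ge\frac12$. For small $\eta$ this contradicts (iii), which proves the claim.

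Now fix $\theta$ and $M\le N$, and put $K=\sum_{j=M}^N\|n_j\theta\|^2$. Going from left to right, cut $[M,N]$ into intervals, ending each one as soon as the sum of $\|n_j\theta\|^2$ over it exceeds $\eta$. There are at most $1+K/\eta$ intervals. After its last index is removed, each of them satisfies the hypothesis of \eqref{local}. Hence $\sum_{j=M}^N\|n_j\theta\|\le\frac92(1+K/\eta)$, which is \eqref{cd}.
\end{proof}

\subsection{Linear recurrences}

\begin{proof}[Proof of Theorem~\ref{recurrence}]
Fix $\theta$ and put $e_j=\sum_{i=0}^dc_i\theta_{j+i}$. By the recurrence, $e_j$ is an integer. Therefore
\begin{equation}\label{integer}
|e_j|\le e_j^2\lesssim\sum_{i=0}^d\theta_{j+i}^2 .
\end{equation}

(a) Every tail of the sequence satisfies the same recurrence, so we may assume that $M=1$. Let $m_N$ be the multiplier \eqref{mult} of $A_N$. Let $\lambda_j$ be the average of the measures $\frac12(\delta_{n_{j+i}}+\delta_{-n_{j+i}})$ over $0\le i\le d$. In the notation of Theorem~\ref{multiplier},
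$$\psi_j\asymp\sum_{i=0}^d\theta_{j+i}^2,\qquad\Psi_N\lesssim1+\sum_{j\le N}\theta_j^2 .$$
By \eqref{cos}, it follows that $|m_N|\lesssim e^{-c\Psi_N}$ for some $c>0$ depending only on $d$.

Write $\chi(x)=\chi(1)+(x-1)\sum_{i<d}q_ix^i$, and put $\gamma_j=\sum_{i<d}q_i\theta_{j+i}$. Then
$$e_j=\chi(1)\theta_j+\gamma_{j+1}-\gamma_j,\qquad\gamma_j^2\lesssim\psi_j .$$
Thus the drift telescopes, apart from the terms $e_j$. We remove the telescoping part by setting
$$\widetilde m_N=m_N\exp\big(\pi i\gamma_{N+1}/\chi(1)\big)\qquad(N\ge0).$$
Then $|\widetilde m_N|=|m_N|$ and
$$\widetilde m_N=\widetilde m_{N-1}\cos(\pi\theta_N)\exp\big(\pi ie_N/\chi(1)\big).$$
By \eqref{integer}, $|\widetilde m_N-\widetilde m_{N-1}|\lesssim\psi_N|\widetilde m_{N-1}|$. So Theorem~\ref{multiplier} gives $\|V^r(\widetilde m_N(T)f)\|_2\lesssim\|f\|_2$. On the other hand, by \eqref{sum},
$$\sum_{N\ge0}|m_N-\widetilde m_N|^2\lesssim\sum_{N\ge0}\psi_{N+1}e^{-2c\Psi_N}\lesssim1 .$$
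The $r$-variation of a sequence is at most twice its $\ell^2$ norm. Hence $\|V^r((m_N-\widetilde m_N)(T)f)\|_2\lesssim\|f\|_2$, and (a) follows.

(b) Fix $M\le N$. For $j\in\Z$ let $\theta'_j=\theta_j$ if $M\le j\le N$, and $\theta_j'=0$ otherwise. Put $e'_j=\sum_ic_i\theta'_{j+i}$. Then $e_j'=e_j$ for $M\le j\le N-d$. At most $2d$ other terms $e_j'$ are nonzero, and each of them is $O(1)$. The function $1/\chi$ is smooth on the unit circle, so its Fourier series converges absolutely. Hence $\theta'$ is the convolution of $e'$ with a fixed summable sequence. By \eqref{integer},
$$\sum_{j=M}^N|\theta_j|\lesssim\sum_j|e'_j|\lesssim1+\sum_{j=M}^N\theta_j^2 .$$

(c) Let $\eta>0$ be small and put $L=\lceil8/\eta\rceil$. Let $\omega_M$ be the image of Lebesgue measure under the map $\theta\mapsto(n_M\theta,\dots,n_{M+L-1}\theta)\in\T^L$. Its Fourier coefficient at $(k_0,\dots,k_{L-1})\in\Z^L$ is $1$ if $\sum_ik_in_{M+i}=0$, and is $0$ otherwise.

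The sequence $M\mapsto\sum_ik_in_{M+i}$ satisfies the recurrence $\chi$. The Skolem--Mahler--Lech theorem \cite[Chapter 2]{EPSW} states that, under our assumptions on the roots, such a sequence either vanishes identically or has finitely many zeros. By the minimality of $\chi$, it vanishes identically exactly when $\chi$ divides $\sum_ik_ix^i$ in $\Q[x]$. Hence $\omega_M$ converges weakly to the Haar measure of the subgroup of $\T^L$ annihilated by all such vectors $(k_i)$. Since $\chi(1)=0$, these vectors satisfy $\sum_ik_i=0$, so the subgroup contains $(\eta,\dots,\eta)$.

It follows that for large $M$ there is $\theta$ such that $\theta_j\in(\eta/2,2\eta)$ for all $M\le j<M+L$. Over this range, $\sum_j\theta_j\ge4$ and $\sum_j\theta_j^2\le36\eta$. Proposition~\ref{sweep} gives a set $B$ with $\mu(B)\le2(36\eta)^{1/4}$ and $\mu\{\sup_NA_{M,N}\ind B>\frac12\}\ge\frac12$. Letting $\eta\to0$ proves (c).
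\end{proof}

\subsection{Divisibility sequences and slowly growing sequences}

\begin{proof}[Proof of Corollary~\ref{classes}]
(a) Put $b_j=n_{j+1}/n_j\ge2$, and suppose first that $(b_j)$ is bounded. The number $e_j=\theta_{j+1}-b_j\theta_j$ is an integer, so $|e_j|\le e_j^2\lesssim\theta_j^2+\theta_{j+1}^2$. Also $|\theta_j|\le\frac12(|\theta_{j+1}|+|e_j|)$. Summing over $M\le j<N$ and using $|\theta_N|\le\frac12$ gives
$$\sum_{j=M}^N|\theta_j|\le1+\sum_{j=M}^{N-1}|e_j|\lesssim1+\sum_{j=M}^N\theta_j^2 .$$
So the sequence has controlled drift, and Theorem~\ref{main} applies.

Suppose now that $(b_j)$ is unbounded. Put $j_0=0$, choose $0<j_1<j_2<\cdots$ with $b_{j_k}\ge k+4$, and let
$$\theta=\sum_{k\ge1}\frac{\lfloor b_{j_k}/(k+4)\rfloor}{n_{j_k+1}} .$$
If $j_{k-1}<j\le j_k$, then the first $k-1$ terms of the series for $n_j\theta$ are integers. The remaining terms give
$$0\le\theta_j\le\frac{2^{j-j_k+1}}{k+4},\qquad\theta_{j_k}\ge\frac1{2(k+4)} .$$
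Hence $\sum_j\theta_j^2<\infty$ and $\sum_j\theta_j=\infty$. In \eqref{mult} the modulus therefore tends to a positive limit, while the argument tends to infinity in steps that tend to $0$. So for the rotation by $\theta$ and $f(y)=e^{2\pi iy}$, the averages $A_Nf$ diverge everywhere.

(b) Let $\Sigma_N=n_1+\dots+n_N$. Take $\theta=4/\Sigma_N$ and $t_j=4n_j/\Sigma_N$ for $j\le N$. Then $\sum_{j\le N}t_j=4$ and $\sum_{j\le N}t_j^2\le16n_N/\Sigma_N$, which can be made arbitrarily small. So Proposition~\ref{sweep}, with $M=1$, verifies the hypothesis of Lemma~\ref{bc}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJR} A. Bellow, R. Jones and J. Rosenblatt, \emph{Almost everywhere convergence of convolution powers}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 415--432.

\bibitem{BIK} F. Brokering Pinilla, A. Iosevich and B. Krause, \emph{Pointwise convergence of ergodic averages along integer Cantor sets}, arXiv:2607.16064 (2026).

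\bibitem{cantor} A. Burgin, A. Fragkos, M. T. Lacey, D. Mena and M. C. Reguera, \emph{Integer Cantor sets: arithmetic combinatorial properties}, arXiv:2602.15292 (2026).

\bibitem{burkholder} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. \textbf{37} (1966), 1494--1504.

\bibitem{dJR} A. del Junco and J. Rosenblatt, \emph{Counterexamples in ergodic theory and number theory}, Math. Ann. \textbf{245} (1979), 185--197.

\bibitem{EPSW} G. Everest, A. van der Poorten, I. Shparlinski and T. Ward, \emph{Recurrence Sequences}, Math. Surveys Monogr. 104, Amer. Math. Soc., 2003.

\bibitem{HS} B. Holikov and O. Shalom, \emph{$\mathrm{IP}_{\mathrm{rat}}$-polynomial recurrence and large intersections}, arXiv:2607.09358 (2026).

\bibitem{KS} B. Kra and O. Shalom, \emph{Ergodic averages and the large intersection property along IP sets}, arXiv:2506.17771 (2025).

\bibitem{lepingle} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{36} (1976), 295--316.

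\bibitem{losert} V. Losert, \emph{The strong sweeping out property for convolution powers}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 115--119.

\bibitem{LZ} T. J. Lyons and W. A. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque \textbf{157--158} (1988), 249--271.

\bibitem{RSW} K. Reinhold, A. K. Savvopoulou and C. M. Wedrychowicz, \emph{Almost everywhere convergence of convolution measures}, Canad. Math. Bull. \textbf{55} (2012), 830--841.

\bibitem{rota} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. \textbf{68} (1962), 95--102.

\bibitem{stein56} E. M. Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. \textbf{83} (1956), 482--492.

\bibitem{stein61} E. M. Stein, \emph{On the maximal ergodic theorem}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 1894--1897.

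\bibitem{topics} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Ann. of Math. Stud. 63, Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
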